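\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\area}{\operatorname{area}}

\begin{document}
\title[Unknotting Lagrangian tori]{Unknotting Lagrangian Tori in Products of Surfaces and in Symplectizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which incompressible Lagrangian tori are unknotted in a product of two symplectic surfaces, one of which is planar. Every such torus is Lagrangian isotopic to a product of circles. It is Hamiltonian isotopic to a product if it is homologically non-trivial. If it is null-homologous and the other factor is closed, this holds exactly when one area invariant lies in a given interval, and we construct tori for which it does not. As a corollary, for a rational linear form on the four-torus, an incompressible Lagrangian torus is Hamiltonian isotopic to a linear one if and only if it can be displaced from a linear three-torus.

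We also treat symplectizations of prequantization bundles over surfaces of positive genus, where we isotope incompressible Lagrangian tori to circle-invariant ones.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Lagrangian tori in products with a planar surface}

Let $P$ be a \emph{planar surface}, by which we mean the interior of a compact, connected, oriented surface of genus zero with at least two boundary components. Let $\Sigma$ be a closed, connected, oriented surface of positive genus. We fix area forms $\omega_P$ and $\sigma$ and consider $(P\times\Sigma,\omega_P+\sigma)$. The ends of $P$ may have finite or infinite area, so $P=T^*S^1$ is allowed.

A torus $L$ in a manifold $M$ is \emph{incompressible} if $\pi_1(L)\to\pi_1(M)$ is injective. The obvious Lagrangian examples in $P\times\Sigma$ are the \emph{product tori} $\alpha\times\gamma$, where $\alpha\subset P$ and $\gamma\subset\Sigma$ are non-contractible simple closed curves. Our first theorem says when a given torus is one of these. All Hamiltonian isotopies below have compact support.

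\begin{theorem}\label{thm:product}
Let $L\subset P\times\Sigma$ be an incompressible Lagrangian torus.
\begin{itemize}
\item[(a)] $L$ is Lagrangian isotopic to a product torus $\alpha\times\gamma$.
\item[(b)] If $\gamma$ does not separate $\Sigma$, then $L$ is Hamiltonian isotopic to a product torus.
\item[(c)] If $\gamma$ separates $\Sigma$, then $L$ is Hamiltonian isotopic to a product torus if and only if $0<A(L)<\area(\Sigma)$.
\end{itemize}
\end{theorem}

Case (b) occurs exactly when $[L]\neq0$ in $H_2(P\times\Sigma;\Z)$, and it always occurs if $\Sigma$ is a torus. The number $A(L)$ in case (c) is defined as follows. Let $W\subset\Sigma$ be one of the two subsurfaces bounded by $\gamma$, and let $x\in P$. Up to homotopy in $L$, exactly one loop on $L$ is freely homotopic to $\{x\}\times\partial W$. Attach such a homotopy to $\{x\}\times W$. Then $A(L)$ is the symplectic area of the resulting surface with boundary on $L$. The choice of homotopy does not matter, because $\Sigma$ has genus at least two here, so that every map of a torus to $P\times\Sigma$ has zero area. Choosing the other side of $\gamma$ replaces $A(L)$ by $\area(\Sigma)-A(L)$.

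The condition in (c) can fail. The following is proved in Section~\ref{sec:examples}.

\begin{theorem}\label{thm:examples}
For every planar surface $(P,\omega_P)$ and all numbers $a>0$ and $A\in\R$, there are a closed surface $\Sigma$ of area $a$ and a null-homologous incompressible Lagrangian torus $L\subset P\times\Sigma$ with $A(L)=A$. If $A\notin(0,a)$, then $L$ is Lagrangian isotopic to a product torus, but not Hamiltonian isotopic to any.
\end{theorem}

Theorem~\ref{thm:product} belongs to the problem of Lagrangian knots in four-manifolds, as formulated by Eliashberg--Polterovich \cite{EP} and surveyed by Polterovich--Schlenk \cite{PS}. Dimitroglou Rizell--Goodman--Ivrii \cite{DGI} proved that exact tori in $T^*\T^2$ are Hamiltonian isotopic to the zero section. Dimitroglou Rizell \cite{DR} and C\^ot\'e--Dimitroglou Rizell \cite{CDR} obtained versions for weakly exact tori in certain subsets of $T^*\T^2$. More recently, Gao--Wu--Yuan \cite{GWY} treated the cotangent bundle of the Klein bottle, and Adaloglou--Hauber \cite{AH} announced the classification of monotone tori in $\C P^2$. Among products of surfaces, to our knowledge, incompressible tori had been classified only when both factors are annuli. We now describe two applications, which are proved in Section~\ref{sec:corollaries}.

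\subsubsection{Products of open surfaces}
Theorem~\ref{thm:product} passes to covering spaces of $\Sigma$, and so applies to products of Liouville surfaces.

\begin{corollary}\label{cor:open}
Let $\Sigma^\circ$ be a connected open symplectic surface of finite type whose ends all have infinite area. Every incompressible Lagrangian torus $L\subset P\times\Sigma^\circ$ is Lagrangian isotopic to a product torus. If $[L]\neq0$ in $H_2(P\times\Sigma^\circ;\Z)$, then $L$ is Hamiltonian isotopic to a product torus. The homological condition is automatic if $\Sigma^\circ$ has genus zero.
\end{corollary}

The case $P=\Sigma^\circ=T^*S^1$ recovers the Hamiltonian unknottedness of incompressible tori in $T^*\T^2$ from \cite{DGI,DR}.

\subsubsection{The four-torus}
Abouzaid--Smith \cite{AS} showed that Floer theory cannot distinguish a Lagrangian torus of Maslov class zero in the standard $\T^4$ from a linear one. Whether such a torus is Hamiltonian isotopic to a linear one is open, and we do not settle this. We reduce it, for incompressible tori, to a displacement question. Translates of subtori are also called linear here.

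\begin{corollary}\label{cor:T4}
Let $\omega$ be a linear symplectic form on $\T^4$ with rational periods. An incompressible Lagrangian torus $L\subset\T^4$ is Hamiltonian isotopic to a linear torus if and only if some Hamiltonian image of $L$ is disjoint from some linear $3$-torus.
\end{corollary}

\subsection{Lagrangian tori in symplectizations}

Let $Y\to\Sigma$ be a prequantization bundle. Thus $Y$ is a principal $\R/\Z$-bundle with a connection form $\theta$ whose curvature $d\theta$ is the pullback of an area form $\sigma$. Its symplectization is $SY=((0,\infty)\times Y,d(r\theta))$. The circle-invariant Lagrangian tori in $SY$ are the tori $\{r_0\}\times Y|_\gamma$, where $\gamma\subset\Sigma$ is a simple closed curve.

\begin{theorem}\label{thm:symplectization}
Every incompressible Lagrangian torus $L\subset SY$ is Lagrangian isotopic to a circle-invariant torus. If the map $H_1(L;\R)\to H_1(\Sigma;\R)$ is non-zero, then $L$ is Hamiltonian isotopic to a circle-invariant torus. This condition is automatic if $\Sigma$ is a torus.
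\end{theorem}

Theorems~\ref{thm:product} and~\ref{thm:symplectization} are proved together in Sections~\ref{sec:unknot} and~\ref{sec:neck}. We compactify to an irrational ruled surface and find a ruling compatible with $L$ by stretching the neck. This step follows the scheme of \cite[Sec.~5]{DGI}. The use of a holomorphic divisor and of vanishing area to exclude unwanted components is as in \cite[Sec.~3.3]{CDR}. We then change the symplectic form by Thurston's argument \cite{Th}, combined with inflation in the sense of Lalonde--McDuff \cite{LM}. Cieliebak--Schwingenheuer \cite{CS} used inflation along two sections to unknot certain fibered monotone tori in $S^2\times S^2$. Here one explicit closed form performs the whole correction and preserves the area class of the torus, so that no monotonicity or rationality is needed.

\section{Background material}\label{sec:background}

We collect the results on pseudoholomorphic curves that will be used. All almost complex structures are tame. We use positivity of intersections \cite[App.~E]{MS} in the following form. Intersections of curves with distinct images are isolated, count positively, and persist under $C^\infty_{\mathrm{loc}}$-small perturbations. A somewhere injective limit of embedded curves is embedded.

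Let $(X,\omega)$ be a closed symplectic $4$-manifold which is an $S^2$-bundle over $\Sigma$ with symplectic fibers, and let $F$ be the fiber class. Then $\pi_1(X)=\pi_1(\Sigma)$, $\pi_2(X)=\Z F$ and $b^+(X)=1$.
\begin{itemize}
\item[(R)] For every $J$, the $J$-holomorphic spheres in class $F$ are embedded and are the fibers of a smooth fibration of $X$, which depends smoothly on $J$.
\end{itemize}
This is due to McDuff \cite{McD}. No genericity is needed, since $F$ cannot be decomposed into spherical classes of positive area.

Let $L\subset X$ be a Lagrangian torus. Choose Weinstein coordinates $(q,p)\in\T^2\times\R^2$ near $L$, and give $L$ the flat metric. We use the almost complex structures $J_{\mathrm{std}}$ on $T^*\T^2$ and $J_{\mathrm{cyl}}$ on $T^*\T^2-0_{\T^2}=\R\times\T^3$ from \cite[Sec.~4]{DGI}. Let $J_\infty$ be a structure on $X-L$ equal to $J_{\mathrm{cyl}}$ near $L$. Stretching the neck produces structures $J_\tau$ on $X$, $\tau\ge0$; see \cite[Sec.~2.5]{DGI}. A \emph{plane} is a finite energy curve with domain $\C$. We write $\zeta$ for the class of the $q_1$-circle and $c_y\subset L$ for the geodesic $\{q_2=y\}$.

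\begin{itemize}
\item[(N1)] As $\tau\to\infty$, a sequence of $J_\tau$-spheres in class $F$ has a subsequence converging to a building of genus zero \cite{BEHWZ}. Its top level lies in $X-L$, its middle levels in $\R\times\T^3$, and its bottom level in $T^*\T^2$. Each non-constant top level component compactifies to a surface of positive area whose boundary, if any, consists of closed geodesics on $L$. The classes of these surfaces add up to $F$ in $H_2(X,L)$. Non-constant components of the lower levels have at least two punctures, since these levels are exact and flat geodesics are non-contractible. The analogous statements hold for a sequence of $J_\infty$-planes in a fixed class.

\item[(N2)] A bottom level cylinder with ends in the classes $\pm\zeta$ has image $\{q_2=y,\ p_2=b\}$ for constants $y,b$. A middle level cylinder with one positive and one negative end covers a trivial cylinder \cite[Sec.~4]{DGI}.

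\item[(N3)] A $J_\infty$-plane of Maslov index $\mu$, with unconstrained asymptotic orbit, has Fredholm index $\mu-1$ \cite[Sec.~3]{DGI}. If $J_\infty$ is generic on an open set, then somewhere injective planes meeting that set have non-negative index.

\item[(N4)] An embedded $J_\infty$-plane of index $1$ with boundary class $\pm\zeta$ is regular. Near it, the map from the moduli space to the circle of geodesics $c_y$ is a local diffeomorphism, and non-zero tangent vectors to the moduli space are nowhere vanishing normal sections. This is automatic transversality \cite{We}, as applied in \cite[Sec.~5.2]{DGI}.

\item[(N5)] In a compact smooth family of such planes, the ends converge exponentially to trivial half-cylinders. The convergence includes all derivatives, also those in the parameter. This is part of the Morse--Bott Fredholm theory \cite{Bo,We}; compare \cite[Sec.~5.3]{DGI}.
\end{itemize}

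\section{Hamiltonian unknottedness of incompressible tori}\label{sec:unknot}

\subsection{Notation and reductions}\label{sec:models}

We work with a ruled surface $\pi\colon X\to\Sigma$ and a union $D=D_1\cup\dots\cup D_k$ of $k\ge2$ disjoint symplectic sections, of one of two kinds.

\begin{itemize}
\item[(I)] $X=S^2\times\Sigma$, $\omega=\omega_S+\sigma$ and $D_j=\{x_j\}\times\Sigma$. A \emph{standard torus} is a product torus in $(S^2-\{x_1,\dots,x_k\})\times\Sigma$.
\item[(II)] $X$ is obtained from $[r_1,r_2]\times Y$, with $0<r_1<r_2$, by collapsing the circle orbits on the boundary. Here $\omega=d(r\theta)$, $k=2$ and $D_j=\{r=r_j\}$. A \emph{standard torus} is a torus $\{r_0\}\times Y|_\gamma$ with $r_1<r_0<r_2$ and $\gamma$ non-contractible.
\end{itemize}

Put $M=X-D$. In both cases a standard torus is a circle bundle over a curve $\gamma\subset\Sigma$, and we write $\alpha$ for its fiber. We can write
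\[
\omega=\nu+h\,\pi^*\sigma ,
\]
where $(\nu,h)=(\omega_S,1)$ in case (I) and $(\nu,h)=(dr\wedge\theta,r)$ in case (II). The form $\nu$ is positive on the fibers, and its kernel $\cH$ is a horizontal distribution tangent to $D$. Fix a compatible structure $J_0$ preserving $\cH$ and the tangent planes of the fibers. We call a symplectic form on $X$ \emph{adapted} if it is cohomologous to $\omega$ and positive on the fibers of $\pi$ and on $D$.

\begin{theorem}\label{thm:main}
Let $L\subset M$ be a Lagrangian torus which is incompressible in $M$.
\begin{itemize}
\item[(a)] $L$ is Lagrangian isotopic in $M$ to a standard torus over some curve $\gamma$.
\item[(b)] Suppose that $\gamma$ does not separate $\Sigma$, or that we are in case \textup{(I)} and $0<A(L)<\area(\Sigma)$. Then $L$ is Hamiltonian isotopic in $M$ to a standard torus.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:product} and~\ref{thm:symplectization}]
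A torus in $P\times\Sigma$ lies in $\operatorname{int}(P_0)\times\Sigma$ for a compact subsurface $P_0$ whose complement consists of collars of the ends. Collapsing each boundary circle of $P_0$ to a point puts us in case (I). A torus in $SY$ lies in $(r_1,r_2)\times Y$ for suitable $r_1,r_2$, which puts us in case (II). So Theorem~\ref{thm:main} gives everything except the necessity in Theorem~\ref{thm:product}(c).

For this, note that a loop sweeps out zero area under a Hamiltonian isotopy, so $A(L)$ is a Hamiltonian invariant. If $L$ is isotopic to $\alpha'\times\gamma'$, then $\gamma'$ is homotopic, and hence isotopic, to $\gamma$. Thus $A(\alpha'\times\gamma')$ is the area of one side of $\gamma'$, which lies strictly between $0$ and $\area(\Sigma)$.
\end{proof}

All of the holomorphic curve analysis needed for Theorem~\ref{thm:main} is contained in the next proposition, which is proved in Section~\ref{sec:neck}.

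\begin{proposition}\label{prop:wall}
Let $L\subset M$ be an incompressible Lagrangian torus. There are a structure $J_1$, equal to $J_0$ near $D$, and an embedding $S^1\times S^2\to X$ with the following properties. The images $S_y$ of the spheres $\{y\}\times S^2$ are $J_1$-holomorphic and lie in class $F$. The intersections $c_y=S_y\cap L$ are the fibers of a smooth circle fibration of $L$.
\end{proposition}

\subsection{Straightening the fibration}

\begin{lemma}\label{lem:straighten}
There is a smooth isotopy $f_t$ of $X$, $t\in[0,1]$, with $f_0=\id$ and preserving each $D_j$, such that the forms $\omega_t=(f_t)_*\omega$ are adapted and $L_0=f_1(L)$ is a standard torus. We can arrange that
\begin{equation}\label{eq:discarea}
\omega_1(\Delta)=\omega(\Delta),
\end{equation}
where $\Delta$ is a disc in a fiber of $\pi$ bounded by $\alpha$. In case \textup{(I)}, the curve $\gamma$ may be prescribed freely within its isotopy class.
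\end{lemma}

\begin{proof}
Join $J_0$ to $J_1$ by structures $J_t$ equal to $J_0$ near $D$. By (R) and positivity of intersections, each $J_t$-sphere in class $F$ meets each $D_j$ once and transversally. Sending such a sphere to its intersection with $D_1\cong\Sigma$ gives a smooth family of fibrations $\pi_t\colon X\to\Sigma$. We have $\pi_0=\pi$, and each $D_j$ is mapped diffeomorphically onto $\Sigma$. By a partition of unity there are vector fields $v_t$, tangent to $D$, with $d\pi_t(v_t)=-\partial_t\pi_t$. Let $f_t$ be the inverse of their flow. Then $\pi\circ f_t=\pi_t$, so $(f_t)_*\omega$ is adapted.

The torus $f_1(L)$ is a circle bundle over the embedded curve $\gamma=\pi_1(L)$. Since $L$ is incompressible, $\gamma$ is non-contractible, and so is each circle in its fiber of $M\to\Sigma$.

We continue with isotopies that map fibers of $\pi$ to fibers and preserve $D$. These keep the forms adapted. In case (I), we first apply $\id\times(\text{an isotopy of }\Sigma)$ to move $\gamma$ to the prescribed position.

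Next, trivialize $M$ over $\gamma$, equivariantly in case (II). The torus becomes a loop of non-contractible simple closed curves in a punctured sphere. Each component of the space of such curves is simply connected \cite{Gr}. By isotopy extension, a vertical isotopy with compact support in $M$ therefore makes this loop constant, equal to any chosen curve $\alpha$ in the component. In case (II) we take $\alpha$ to be a level circle $\{r=r_0\}$.

The disc $f_1^{-1}(\Delta)$ is then one of the two discs into which $c_y$ cuts $S_y$. Its area lies in $(0,\omega(F))$ and does not depend on the choice of $\alpha$. As $\alpha$ varies, $\omega(\Delta)$ takes every value in this interval. So we can achieve \eqref{eq:discarea}.
\end{proof}

\subsection{Inflation}

\begin{lemma}\label{lem:inflation}
Let $T$ be a point or the interval $[0,1]$. Let $\omega_t=\omega+d\kappa_t$, $t\in T$, be adapted forms, with $\kappa_t$ depending smoothly on $t$. Let $L_0$ be a standard torus. There is a smooth family of diffeomorphisms $g_{t,s}$ of $X$, $(t,s)\in T\times[0,1]$, preserving each $D_j$, with $g_{t,0}=\id$ and $g_{t,1}^*\omega=\omega_t$, such that:
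\begin{itemize}
\item[(i)] if $T=[0,1]$ and $\kappa_0=0$, then $g_{0,s}=\id$ for all $s$;
\item[(ii)] if $L_0$ is $\omega_t$-Lagrangian, then so is $g_{t,s}^{-1}(L_0)$ for all $s$;
\item[(iii)] if $\kappa_t$ pulls back to zero on $L_0$, then $g_{t,s}(L_0)=L_0$ for all $s$.
\end{itemize}
\end{lemma}

\begin{proof}
The closed forms $\eta_{t,s}=(1-s)\omega_t+s\omega$ may be degenerate, but they are positive on the fibers and on $TD=\cH|_D$. By compactness, there is a neighborhood $U$ of $D$, disjoint from $L_0$, over which all of them are positive on $\cH$.

\emph{Step 1: an inflating form.} We construct a $1$-form $\lambda$ on $X$, pulling back to zero on $L_0$, such that
\[
\Theta:=\omega+d\lambda=\rho\,\nu+h'\,\pi^*\sigma ,
\]
where $h'>0$ and $\rho\ge0$ are functions and $\rho$ is supported in $U$.

In case (I), each of the two discs in $S^2$ bounded by $\alpha$ contains one of the points $x_j$. Choose $\rho\ge0$ on $S^2$, supported near these points, so that $\rho\,\omega_S$ and $\omega_S$ have the same integral over each disc. A primitive $\lambda$ of $(\rho-1)\omega_S$ has zero integral over $\alpha$. After adding an exact form, it pulls back to zero on $\alpha$. Here $h'=1$.

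In case (II), choose a smooth non-decreasing function $\ell$ on $[r_1,r_2]$ with $\ell(r_j)=r_j$, which equals $r_0$ away from small neighborhoods of the endpoints. Put $\lambda=(\ell(r)-r)\theta$. This form is smooth on $X$, since $(r-r_j)\theta$ extends smoothly over $D_j$. Here $\rho=\ell'(r)$ and $h'=\ell(r)$.

\emph{Step 2: a family of symplectic forms.} For $\eta=\eta_{t,s}$ we have $\eta\wedge\pi^*\sigma>0$ on $X$ and $\eta\wedge\nu>0$ on $U$. Also $\Theta^2\ge0$. Hence, for every constant $m\ge0$,
\[
(\eta+m\Theta)^2\ \ge\ \eta^2+2mh'\,\eta\wedge\pi^*\sigma .
\]
So $\eta+m\Theta$ is symplectic if $\eta^2>0$ everywhere, and in any case if $m\ge m_0$, for a constant $m_0$ independent of $(t,s)$.

The set of $(t,s)$ for which $\eta_{t,s}^2$ is not everywhere positive is compact. It is disjoint from $\{s=0\}$ and $\{s=1\}$, and in the situation of (i) also from $\{t=0\}$. Choose a smooth function $m(t,s)\ge0$ which equals $m_0$ on this set and vanishes on those sides. Define
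\[
\Omega_{t,s}=\frac{\eta_{t,s}+m\Theta}{1+m}=\omega+d\xi_{t,s},
\qquad
\xi_{t,s}=\frac{(1-s)\kappa_t+m\lambda}{1+m}.
\]
These forms are symplectic and positive on $D$. They satisfy $\Omega_{t,0}=\omega_t$ and $\Omega_{t,1}=\omega$.

\emph{Step 3: Moser's argument.} Choose functions $G_{t,s}$, supported in $U$ and vanishing on $D$, such that $\partial_s\xi_{t,s}+dG_{t,s}$ vanishes on the $\Omega_{t,s}$-orthogonal complement of $TD$. Using a fixed tubular neighborhood and cutoff, we can take $G_{t,s}$ to depend smoothly on $(t,s)$ and linearly on $\partial_s\xi_{t,s}$. Define $V_{t,s}$ by
\[
\iota_{V_{t,s}}\Omega_{t,s}=-(\partial_s\xi_{t,s}+dG_{t,s}).
\]
This vector field is tangent to $D$. Its flow $g_{t,s}$ in the variable $s$ satisfies $g_{t,s}^*\Omega_{t,s}=\omega_t$.

In the situation of (i) we have $\xi_{0,s}=0$, so $V_{0,s}=0$. In the situation of (ii), $L_0$ is Lagrangian for every $\Omega_{t,s}$, which gives the claim. In the situation of (iii), in addition, $\iota_{V_{t,s}}\Omega_{t,s}$ pulls back to zero on $L_0$. Hence $V_{t,s}$ is tangent to $L_0$.
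\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $f_t$, $\omega_t$ and $L_0$ from Lemma~\ref{lem:straighten}. By Cartan's formula, $\omega_t=\omega+d\kappa_t$ for a smooth family $\kappa_t$ with $\kappa_0=0$. Apply Lemma~\ref{lem:inflation} and put
\[
\Phi_t=g_{t,1}\circ f_t .
\]
This is a symplectic isotopy of $(X,\omega)$ which starts at the identity and preserves $M$. It takes $L$ to $g_{1,1}(L_0)$. The torus $L_0=f_1(L)$ is $\omega_1$-Lagrangian. By (ii), the tori $g_{1,1}g_{1,s}^{-1}(L_0)$ form an $\omega$-Lagrangian isotopy in $M$ from $g_{1,1}(L_0)$ to $L_0$. This proves (a).

For (b), we first arrange that $\kappa_1$ pulls back to zero on $L_0$. Its pullback is closed, and has zero integral over $\alpha$ by \eqref{eq:discarea}. If $\gamma$ does not separate, it is therefore cohomologous on $L_0$ to $\pi^*\chi$ for a closed $1$-form $\chi$ on $\Sigma$. If $\gamma$ separates, use the last clause of Lemma~\ref{lem:straighten} to choose $\gamma=\partial W$ with $\area(W)=A(L)$. For $x\in\alpha$ we then have
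\[
\int_{\{x\}\times\partial W}\kappa_1=\omega\bigl(f_1^{-1}(\{x\}\times W)\bigr)-\area(W)=A(L)-\area(W)=0,
\]
and we take $\chi=0$. In either case, replace $\kappa_t$ by $\kappa_t-t(\pi^*\chi+dG)$ for a suitable function $G$ on $X$. By (iii), we now have $\Phi_1(L)=L_0$.

It remains to cancel the flux. Since $H^1(X;\R)=\pi^*H^1(\Sigma;\R)$, the closed forms generating $\Phi_t$ are cohomologous to $\pi^*\chi_t$ for a smooth family of closed forms $\chi_t$ on $\Sigma$. Let $\Psi_t$ be the symplectic isotopy generated by $-\pi^*\chi_t$. Then $\Psi_t\circ\Phi_t$ is Hamiltonian.

The vector field of $\Psi_t$ is horizontal. In case (I) it is pulled back from $\Sigma$. In case (II) it is circle-invariant and preserves $r$. So $\Psi_t$ preserves $M$ and takes standard tori to standard tori. Thus $\Psi_t\circ\Phi_t$ moves $L$ within $M$ to the standard torus $\Psi_1(L_0)$. Cutting off its Hamiltonian away from the trace of $L$ makes the support compact in $M$. \qed

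\section{Stretching the neck along an incompressible torus}\label{sec:neck}

In this section we prove Proposition~\ref{prop:wall}. Throughout, $L\subset M$ is an incompressible Lagrangian torus.

\subsection{Topological preliminaries and the choice of $J_\infty$}

\begin{lemma}\label{lem:kernel}
The kernel of $\pi_1(L)\to\pi_1(X)$ is generated by a primitive element $\zeta$.
\end{lemma}

\begin{proof}
We have $[L]^2=0$ and $\omega(L)=0$. Since $b^+(X)=1$, the intersection form is negative definite on the orthogonal complement of $[\omega]$. So $[L]=0$ in $H_2(X;\R)$, and $\pi|_L$ has degree $[L]\cdot F=0$. A $\pi_1$-injective map from a torus to a closed oriented surface has non-zero degree. Hence the kernel is non-trivial.

By incompressibility, the kernel embeds in the fundamental group of a fiber of $M\to\Sigma$, which is free. It is therefore cyclic. Its generator is primitive because $\pi_1(\Sigma)$ is torsion free.
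\end{proof}

Choose a disc $\beta$ in $X$ with boundary $\zeta$, and put
\[
\Lambda=\Z\beta\oplus\Z F\subset H_2(X,L).
\]
If a surface of genus zero has boundary on $L$, and each of its boundary loops is contractible in $X$, then its class lies in $\Lambda$. Indeed, capping the loops by multiples of $\beta$ gives a sphere. Intersection with the sections defines a homomorphism
\[
I\colon\Lambda\to\Z^k,\qquad I(u)=(u\cdot D_1,\dots,u\cdot D_k),
\]
with $I(F)=(1,\dots,1)$.

Choose Weinstein coordinates in which $\zeta$ is the $q_1$-circle. Choose $J_\infty$ equal to $J_{\mathrm{cyl}}$ near $L$ and to $J_0$ near $D$, on neighborhoods with disjoint closures, and generic elsewhere. The sections are holomorphic and have positive genus. So for a non-constant $J_\infty$-curve $u$ of genus zero, all intersection numbers $u\cdot D_j$ are non-negative.

\subsection{Analysis of the split spheres}

\begin{lemma}\label{lem:split}
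The map $I$ is injective. There is a basis $\beta_+,\beta_-$ of $\Lambda$, with $\partial\beta_\pm=\pm\zeta$, such that $I(\beta_+)$ and $I(\beta_-)$ are complementary non-zero vectors with entries in $\{0,1\}$. Both classes have Maslov index $2$.

For $z\in c_y$, the top level of any limit of $J_\tau$-spheres in class $F$ through $z$ consists of two embedded planes. They lie in the classes $\beta_+$ and $\beta_-$, and are asymptotic to the two orientations of $c_y$.
\end{lemma}

\begin{proof}
Such a limit exists by (R) and (N1), and it has a non-empty bottom level. Its components form a tree, and those in the lower levels have at least two punctures. So its top level contains at least two planes.

Each asymptotic orbit is a limit of loops on spheres, and so is contractible in $X$. Thus every non-constant top level component $u$ has its class in $\Lambda$. The vectors $I(u)$ are non-negative and add up to $(1,\dots,1)$, so they have entries in $\{0,1\}$ and disjoint supports. If $u$ is a plane, then $I(u)\neq0$, since $L$ is incompressible in $M$.

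Two of the planes therefore have linearly independent images under $I$. As $\Lambda$ has rank two, $I$ is injective. Every non-constant top level component has positive area, hence non-zero class, hence $I(u)\ne0$. Three such components would give three independent vectors in $I(\Lambda)$. So the top level consists of exactly two planes $u_\pm$, and their vectors are complementary.

Write $[u_+]=n\beta+n'F$. The difference of any two entries of $I(u_+)$ is divisible by $n$, and some such difference equals $1$. Hence $n=\pm1$. We label the planes so that $\partial[u_\pm]=\pm\zeta$. The classes $\beta_\pm=[u_\pm]$ form a basis of $\Lambda$. The entries of $I(b_+\beta_++b_-\beta_-)$ are $b_+$ and $b_-$, and both occur. It follows that every limit building gives the same pair of classes.

Each plane meets some $D_j$ exactly once, so it is somewhere injective. Being a limit of embedded curves, it is embedded. It runs from $L$ to $D$, so it crosses the region where $J_\infty$ is generic. By (N3), and since Maslov indices on $L$ are even, $\mu(\beta_\pm)\ge2$. The two indices add up to $2c_1(F)=4$, so both equal $2$.

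Finally, the lower levels form a chain of cylinders joining the two planes. No middle level cylinder has two negative ends, so the chain consists of one bottom level cylinder and of cylinders with one positive and one negative end. By (N2), the latter are trivial. The former passes through $z$, so it is $\{q_2=y,\ p_2=0\}$.
\end{proof}

From now on, a \emph{plane over $y$} is a $J_\infty$-plane in class $\beta_+$ or $\beta_-$ asymptotic to $c_y$. A pair $(u_+,u_-)$ obtained as in Lemma~\ref{lem:split} is a \emph{limit pair}.

\begin{lemma}\label{lem:disjoint}
Planes over distinct values of $y$ are disjoint.
\end{lemma}

\begin{proof}
Let $v_\pm$ be planes over $y$ in the classes $\beta_\pm$. Truncate them at $|p|=\epsilon$, and join the two boundary loops by an annulus in $\{|p|=\epsilon\}$ on which $q_2$ stays close to $y$. This gives a cycle $C(v_+,v_-)$ in $X-L$, whose class does not depend on small $\epsilon$.

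If $w$ is a plane over $y'\ne y$ and $\epsilon$ is small, then $w$ misses the annulus and the discarded ends. Consider the intersection pairing $H_2(X,L)\times H_2(X-L)\to\Z$. By positivity of intersections,
\begin{equation}\label{eq:pairing}
[w]\cdot C(v_+,v_-)=0\quad\Longleftrightarrow\quad w\cap(v_+\cup v_-)=\emptyset .
\end{equation}
The left-hand side depends on $w$ only through its class.

Let $(u_+,u_-)$ be a limit pair over $y$. After passing to a subsequence of the neck lengths, we also obtain a limit pair $(u'_+,u'_-)$ over some $y'\neq y$. The approximating spheres are distinct fibers of one fibration, so they are disjoint. Since intersections persist, the two limit pairs are disjoint. By \eqref{eq:pairing}, $\beta_\pm\cdot C(u_+,u_-)=0$. Applying \eqref{eq:pairing} again, we see that a limit pair over $y$ is disjoint from \emph{every} plane over a different value.

Now let $v$ be any plane over $y$, say in class $\beta_+$. Take $u_-$ from a limit pair over $y$. By the previous paragraph, a limit pair over another value is disjoint from both $v$ and $u_-$. So $\beta_\pm\cdot C(v,u_-)=0$. By \eqref{eq:pairing}, every plane over $y'\ne y$ is disjoint from $v$.
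\end{proof}

\begin{lemma}\label{lem:compact}
The moduli space $\cM_\pm$ of embedded planes in class $\beta_\pm$ is a non-empty closed $1$-manifold. The asymptotic map $\cM_\pm\to S^1$ is a covering. Distinct planes in $\cM_+\cup\cM_-$ are disjoint.
\end{lemma}

\begin{proof}
The asymptotic orbits are simple, so embeddedness is an open condition. By Lemma~\ref{lem:split} and (N4), $\cM_\pm$ is a non-empty $1$-manifold and the asymptotic map is a local diffeomorphism.

Consider a limit building of a sequence in $\cM_+$. As before, each non-constant top level component has a non-zero class $b_+\beta_++b_-\beta_-\in\Lambda$, and $b_\pm\ge0$ because these are its intersection numbers with the sections. The classes add up to $\beta_+$, so there is only one such component. It is a plane, since a second puncture would have to be capped off within the lower levels. The lower levels then consist of trivial cylinders. The limit plane meets a section exactly once, so it is somewhere injective and hence embedded. Thus $\cM_+$ is compact, and likewise $\cM_-$.

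If two distinct planes met, the intersection would persist when one of them is moved in its moduli space. We could then make them lie over distinct values of $y$, contrary to Lemma~\ref{lem:disjoint}.
\end{proof}

\subsection{End of the proof of Proposition~\ref{prop:wall}}

Choose a connected component $N_\pm\subset\cM_\pm$. By (N4) and Lemma~\ref{lem:compact}, the planes in $N_+$ and $N_-$ sweep out two disjoint embedded hypersurfaces in $X-L$.

Near $L$, write $p=e^s(\cos\varphi,\sin\varphi)$. The trivial half-cylinders over the two orientations of $c_y$ are $\{q_2=y,\ \varphi=\varphi_\pm\}$, where $\{\varphi_+,\varphi_-\}=\{0,\pi\}$. By (N5) and compactness, for $s_0$ sufficiently negative, the part of a plane $n\in N_\pm$ in $\{s\le s_0\}$ is a graph
\[
q_2=y(n)+a(n,s,q_1),\qquad \varphi=\varphi_\pm+b(n,s,q_1).
\]
The functions $a,b$ and all their first derivatives tend uniformly to zero as $s\to-\infty$.

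For fixed $(s,q_1)$, the map $n\mapsto(q_2,\varphi)$ embeds the circle $N_\pm$ in a thin annulus. An embedded circle in an annulus has degree $0$ or $\pm1$. So the covering $N_\pm\to S^1$ is a diffeomorphism, and we use $y$ as the parameter.

Multiply $a$ and $b$ by a cutoff function of $s$ which vanishes for $s\le s_0-1$, equals $1$ near $s=s_0$, and has derivative at most $2$. If $s_0$ is sufficiently negative, the new graphs are $C^1$-close to trivial half-cylinders in the cylindrical metric. They are therefore symplectic, because $e^{-s}\omega$ is invariant under translation in $s$. For fixed $(s,q_1)$ the map $y\mapsto q_2$ remains a diffeomorphism, so each family still sweeps out an embedded hypersurface. The two families remain disjoint, since their ends lie near $\varphi=0$ and $\varphi=\pi$.

Near $L$, the two modified planes over $y$ are the two halves of $\{q_2=y,\ p_2=0\}$. Together with $c_y$ they form a smoothly embedded symplectic sphere $S_y$ in class $\beta_++\beta_-=F$, with $S_y\cap L=c_y$. These spheres foliate an embedded copy of $S^1\times S^2$. Their tangent planes form a symplectic subbundle of $TX$ along this hypersurface, and this subbundle is $J_0$-invariant near $D$. We can therefore choose a compatible $J_1$ which preserves it and equals $J_0$ near $D$. \qed

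\section{Examples and applications}

\subsection{Tori which are not Hamiltonian isotopic to products}\label{sec:examples}

The construction uses the classical relation between commutators and flat connections, which Entov \cite{En} exploited for Hamiltonian fibrations.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
After shrinking $P$ as in Section~\ref{sec:models}, we may assume that $P=S^2-\{x_1,\dots,x_k\}$. Fix a non-contractible simple closed curve $\alpha\subset P$. Choose $H\in C_c^\infty(P)$ with
\[
\int_PH\,\omega_P=0,\qquad H=A-\tfrac a2\ \text{ near }\alpha .
\]
The time-one map of $H$ lies in the kernel of the Calabi homomorphism on $\Ham_c(P)$. This kernel is perfect by Banyaga's theorem \cite{Ba}. So the time-one map and its inverse are products of $n$ commutators in $\Ham_c(P)$, for some $n\ge1$.

Let $\Sigma$ have genus $2n$ and area $a$. Let $\gamma=\partial W$ cut it into two halves, each of genus $n$ and area $a/2$. A $1$-form $K$ on $\Sigma$ with values in $C_c^\infty(P)$ is a connection on $P\times\Sigma\to\Sigma$ with structure group $\Ham_c(P)$. We also regard it as a $1$-form on $P\times\Sigma$. The connection is flat exactly when $(\omega_P+dK)^2=0$.

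On a collar of $\gamma$, put $K=H\,du$, where $u\in\R/\Z$ parametrizes $\partial W$. This connection is flat, and its holonomy is a product of $n$ commutators. It therefore extends to a flat $\Ham_c(P)$-bundle over each half of $\Sigma$. The group $\Ham_c(P)$ is connected and simply connected, so the trivialization over the collar extends over both halves. We obtain a flat connection $K$ on all of $P\times\Sigma$, with compact support, which equals $H\,du$ near $P\times\gamma$.

On $X=S^2\times\Sigma$ put $\omega'=\omega+dK$. Then $(\omega')^2=2\,\omega_P\wedge\sigma>0$. The form $\omega'$ agrees with $\omega$ on the fibers and near $D$, so it is adapted. The torus $L_0=\alpha\times\gamma$ is $\omega'$-Lagrangian, because $dK$ vanishes near it. For $x\in\alpha$, Stokes' theorem gives
\[
\omega'(\{x\}\times W)=\tfrac a2+H(x)=A .
\]
Lemma~\ref{lem:inflation}, with $T$ a point, gives a diffeomorphism $g$ with $g^*\omega=\omega'$, which is isotopic to the identity through diffeomorphisms preserving $D$. Then $L=g(L_0)\subset P\times\Sigma$ is a null-homologous incompressible Lagrangian torus, and $A(L)=\omega(g(\{x\}\times W))=A$. The last assertion follows from Theorem~\ref{thm:product}.
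\end{proof}

\subsection{Open surfaces and the four-torus}\label{sec:corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:open}]
Choose a compact subsurface $W_0\subset\Sigma^\circ$, whose complement consists of collars of the ends, with $L\subset P\times\operatorname{int}W_0$. Since $\pi_1(P)$ is free, $W_0$ is not a disc. Glue a connected surface of genus one to $W_0$ along all of its boundary, and extend the area form. This gives a closed surface $\Sigma$ of genus at least two, and $W_0\to\Sigma$ is injective on $\pi_1$ and on $H_1$.

The cover of $\Sigma$ corresponding to $\pi_1(W_0)$ consists of $W_0$ and annular ends of infinite area. It is therefore symplectomorphic to $\Sigma^\circ$ by a map which is the identity on $W_0$.

Apply Theorem~\ref{thm:product} to $L\subset P\times\Sigma$, and lift the isotopy of $L$ to $P\times\Sigma^\circ$. The lift is a Lagrangian isotopy ending at a product torus $\alpha\times\tilde\gamma$. If $[L]\ne0$, then $[\tilde\gamma]\neq0$ in $H_1(\Sigma^\circ)$, so its image $\gamma$ does not separate $\Sigma$. We may then take the isotopy in $P\times\Sigma$ to be Hamiltonian. Its lift is an exact Lagrangian isotopy, and so is induced by a Hamiltonian isotopy. Finally, in a surface of genus zero every non-contractible simple closed curve is homologically non-trivial.
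\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:T4}]
A linear $2$-torus lies in a linear $3$-torus and misses a parallel translate of it. This proves one direction.

Conversely, suppose that $L$ is disjoint from a linear $3$-torus $Z$. Since $\omega$ is rational, the characteristics of $Z$ are closed. So there are affine coordinates $(x,q,z)\in(0,1)\times S^1\times\T^2$ on $\T^4-Z$ in which
\[
\omega=c\,dx\wedge dq+dx\wedge\chi+\sigma .
\]
Here $c\neq0$, $\chi$ is a constant $1$-form on $\T^2$, and $\sigma$ is a constant area form on $\T^2$. Let $v$ be the constant vector field with $\iota_v\sigma=\chi$. The affine change of coordinates $z'=z+xv$ turns $\omega$ into the product form $c\,dx\wedge dq+\sigma$.

By Theorem~\ref{thm:product}(b), $L$ is Hamiltonian isotopic to a product $\alpha\times\gamma$. A non-contractible simple closed curve in an annulus or a torus is Hamiltonian isotopic to a linear one. Applying this to both factors completes the proof.
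\end{proof}

\end{document}
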